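\documentclass[a4paper,twocolumn,aps,prx]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact location and order of the localization transitions in the local load sharing fiber bundle model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the localization phase diagram of the two-dimensional local load sharing fiber bundle model in the limit of infinite size. The thresholds are uniform random numbers raised to a power $D$. Simulations have placed the localized phase between a first order transition at $D=-1.03\pm0.02$ and a second order transition at $D=0.47\pm0.04$. We prove that its boundaries are exactly $D=-1$ and $D=0$. At the lower boundary the order parameter jumps, while the peak crack density vanishes linearly. At the upper boundary the order parameter vanishes faster than any power of $D$, so this transition is of infinite order. The peak crack density there is asymptotic to $p_c(1-p_c)^{1/D}$, where $p_c$ is the site percolation threshold. The derivations combine a sum rule, valid for any load sharing scheme, with percolation estimates that include all interactions between cracks.
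\end{abstract}

\maketitle

\section{Introduction}

A brittle material may fail through one crack, or it may first accumulate many small ones. Weak spots favor scattered damage, whereas stress enhancement favors the cracks already present \cite{rh90}. Lattice models have long been used to map out which tendency wins \cite{hhr91}. The maps are hard to extrapolate, since a sharp change in a simulation may be a finite-size crossover, as Shekhawat et al.\ argued for the fuse model \cite{szs13}.

The fiber bundle model \cite{d45,hhp15} with {\it local load sharing\/} (LLS) \cite{hp78} is one of the simplest settings for this question. Sinha, Kjellstadli and Hansen \cite{skh15} studied its history-independent form in two and more dimensions, and noted that a lone crack grows by invasion percolation \cite{ww83}. Kjellstadli et al.\ \cite{kbph19} found numerically that its strength on the square lattice tends to a nonzero limit. Sinha, Roy and Hansen \cite{srh20} then varied a disorder parameter $D$ and took the damage at the peak of the crack density as an order parameter. They reported a first order localization transition at $D=-1.03\pm0.02$, and a second order one at $D=0.47\pm0.04$ with exponent $\beta=0.14\pm0.05$. Later numerical studies have addressed thermal noise \cite{srh21} and size effects in one dimension \cite{r21}. We know of no published derivation of either transition.

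Our aim is to derive both. We define the model and state the results in Sec.~\ref{model}. In Sec.~\ref{loc} a sum rule shows that the number of cracks stays finite for $-1<D<0$. In Sec.~\ref{nonloc} we show that it is proportional to the system size for all $D<-1$ and all $D>0$. The order parameter therefore does not vanish at $D=0.47$. We prove in Sec.~\ref{lower} that the lower transition is first order, and in Sec.~\ref{upper} that the upper one is an essential singularity. Section~\ref{conc} contains our conclusions.

\section{Description of the Model}
\label{model}

We place $N=L^2$ fibers of unit stiffness on a periodic square lattice. Fiber $i$ has threshold $x_i=X(u_i)$, where the $u_i$ are independent and uniform on $(0,1)$ and
\begin{equation}
X(u)=\begin{cases}u^{D}, & D>0,\\ (1-u)^{-|D|}, & D<0.\end{cases}
\end{equation}
The cumulative distribution $P=X^{-1}$ is that of Ref.~\cite{srh20}.

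A {\it crack\/} $J$ is a nearest-neighbor cluster of $s_J$ broken fibers. Its {\it perimeter\/} $\partial J$ consists of all its $p_J$ intact neighbors, internal as well as external \cite{skh15}. At load $\sigma$ per fiber, an intact fiber carries $\sigma K_i$, with
\begin{equation}
K_i=1+\sum_{J:\,i\in\partial J}\frac{s_J}{p_J}.
\label{K}
\end{equation}
When $t<N$ fibers are broken, load conservation reads
\begin{equation}
\sum_{i\ {\rm intact}}(K_i-1)=t.
\label{cons}
\end{equation}
Step $t+1$ breaks the fiber attaining
\begin{equation}
\sigma(t+1)=\min_{i\ {\rm intact}}x_i/K_i .
\end{equation}
Ties have probability zero.

We call a step a {\it nucleation}, a {\it growth step\/} or a {\it merger\/} when the failing fiber borders zero, one or several cracks. The history of each crack contains fewer mergers than nucleations. Every fiber of $\partial J$ has $K_i\ge1+s_J/p_J$, with equality if it borders only $J$. Hence a growth step of $J$ breaks the {\it weakest\/} fiber $i$ of $\partial J$, at load
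\begin{equation}
\sigma=x_i\,\frac{p_J}{s_J+p_J}.
\label{growth}
\end{equation}

\subsection{Order parameter and results}

Let $N_c(t)$ be the number of cracks, $n_c=N_c/N$ and $\tau=t/N$. In each sample, $n_c^{\max}$ is the maximum of $n_c$, and $\tau_{\rm m}$ is the first value of $\tau$ at which it is attained. Clearly $\tau_{\rm m}\ge n_c^{\max}$. Up to normalization, $\tau_{\rm m}$ is the order parameter of Ref.~\cite{srh20}.

We write $c,C$ for positive constants independent of $L$ and $D$, and $c_D,C_D$ for constants that may depend on $D$. Their values may change between formulas. Unless a probability is displayed, estimates hold with probability tending to one as $L\to\infty$ at fixed $D$, and $o(1)$ tends to zero in probability. We prove the following.

(I) For $-1<D<0$, all $L$ and all $n\ge1$,
\begin{equation}
\Prob(\text{nucleation after step }n)\le C_D\,n^{-\frac{1-|D|}{1+|D|}}.
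\label{R1}
\end{equation}
Thus $n_c^{\max}$ and $\tau_{\rm m}$ are of order $1/N$.

(II) For $D<-1$, with $\eta=1-1/|D|$,
\begin{equation}
c\eta\le n_c^{\max}\le C\eta,\qquad \tau_{\rm m}\ge c.
\label{R2}
\end{equation}
At $D=-1$ we have $n_c^{\max}=o(1)$.

(III) For every $D>0$ we have $n_c^{\max}\ge c_D$. For all sufficiently small $D>0$, with $\eps_c=p_c(1-p_c)^{1/D}$,
\begin{equation}
\left|\frac{n_c^{\max}}{\eps_c}-1\right|\le e^{-c/D},\qquad
\frac{\eps_c}{2}\le\tau_{\rm m}\le e^{-c/D}.
\label{R3}
\end{equation}
Here $p_c\approx0.5927$ is the site percolation threshold. Of its value we use only $1/2\le p_c<1$.

These results can be anticipated as follows. A large invasion cluster accepts values of $u$ up to $p_c$ and has $p_J/s_J\approx(1-p_c)/p_c$ \cite{ww83,ccn85}. By Eq.~(\ref{growth}) it advances at the load
\begin{equation}
\sigma_c=(1-p_c)X(p_c).
\end{equation}
Other cracks should then appear with density of order $P(\sigma_c)$. This equals $\eps_c$ for $D>0$ and vanishes precisely for $-1\le D<0$. The argument ignores crack interactions and rare compact cracks, and our proofs do not rely on it.

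\subsection{Facts from percolation theory}

Call a fiber {\it open at level\/} $q$ if $u_i\le q$, and {\it closed\/} otherwise. For $q>p_c$, let $G(q)$ be the largest open cluster and $\theta(q)$ its limiting density. We call the connected components of the complement of $G(q)$ {\it pockets}. Let $h_v$ be the size of the pocket containing $v$, with $h_v=0$ on $G(q)$, and let $H(q)$ be its mean on the infinite lattice.

For $q>p_c$ the closed fibers are subcritical even when diagonal neighbors are counted as connected \cite{r81,k82}. Let $Z$ be the size of the cluster of a given fiber. We mean the closed cluster, with diagonals, if $q>p_c$, and the open cluster if $q<p_c$. Kesten \cite{k82} bounded $\theta$ and $\langle Z\rangle$ above and below by powers of $|q-p_c|$. Aizenman and Newman \cite{an84} showed that $Z$ has an exponential tail on a scale at most $C(1+\langle Z\rangle)^2$. Hence there is a $b\in(0,1/2]$ such that, for small $\delta>0$,
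\begin{align}
&\delta^{1/b}\le\theta(p_c+\delta)\le\delta^{b},\label{theta}\\
&\langle\exp(\delta^{1/b}Z)\rangle\le2\quad\text{at }q=p_c\pm\delta.\label{Z}
\end{align}

The fibers of a pocket that border $G$ are closed and belong to a single closed cluster \cite{k82,t13}. The pocket lies in the bounding box of that cluster, which has at most $Z^2$ sites. Summing squared pocket sizes cluster by cluster gives $H\le\langle Z^3\rangle<\infty$. Therefore
\begin{equation}
H(p_c+\delta)\le C\delta^{-3/b},\qquad H(q)\le C(1-q),
\label{H}
\end{equation}
the latter for $q$ near one, by the usual count of lattice animals.

These facts carry over to the periodic lattice. Cluster sizes there are stochastically smaller than in the plane. For fixed $q>p_c$ no closed cluster exceeds $\ln^2L$ sites, so $h_v$ is determined within a distance of that order, and its spatial averages obey the law of large numbers.

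Given $\eps$, we call the fibers with $u_i\le\eps$ {\it seeds}. There are $\eps N+o(N)$ of them. Conditionally on the open and closed pattern, a fiber is a seed with probability at most $\eps/q\le2\eps$. Thus
\begin{equation}
\frac1N\sum_{v\ {\rm seed}}h_v\le2\eps H(q)+o(1).
\label{seeded}
\end{equation}
By monotonicity this holds uniformly in $\eps$. It bounds both the volume of the pockets containing seeds and the number of seeds outside $G$.

\section{Localized Phase}
\label{loc}

\subsection{A sum rule}

Let $D<0$ and $a=1/|D|$. The variables $z_i=x_i^a$ satisfy $\Prob(z_i>z)=1/z$ for $z\ge1$. Let $\ell_i(t)$ be the largest value of $(\sigma K_i)^a$ to which fiber $i$ has been exposed in the first $t$ steps, with $\ell_i(0)=1$. For a cutoff $\Lambda>1$, define
\begin{align}
w_i(t)&=\min(\ell_i,\Lambda)\,\one\{z_i>\min(\ell_i,\Lambda)\},\\
M_t&=\sum_{i=1}^N[w_i(t)-1].
\end{align}
Below the cutoff, each survivor is weighted by the inverse of its survival probability, a device familiar from survival analysis \cite{abgk93}. A weight that reaches $0$ or $\Lambda$ stays there.

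We show that $w_i$, and $w_iw_j$ for $i\ne j$, are martingales. Condition on the first $t$ failures and their loads. The only constraint on an intact fiber is $z_i>\ell_i(t)$. The intact thresholds thus remain independent, with $\Prob(z_i>z)=\ell_i(t)/z$ for $z\ge\ell_i(t)$.

It suffices to consider a set $I$ of intact fibers with $\ell_i(t)<\Lambda$. For each $i\in I$ with $z_i\le\Lambda$, replace $z_i$ by a fresh sample conditioned to exceed $\Lambda$. The modified thresholds are independent of the variables $\min(z_i,\Lambda)$, $i\in I$. Let $\tilde\sigma$ be the next load in the modified bundle, and put
\[
\tilde w_i=\min\{\Lambda,\max[\ell_i(t),(\tilde\sigma K_i)^a]\}.
\]
Then
\begin{equation}
\prod_{i\in I}w_i(t+1)=\prod_{i\in I}\tilde w_i\,\one\{z_i>\tilde w_i\}.
\end{equation}
Indeed, if either side is nonzero, no replaced fiber attains the minimum in either bundle, and the two steps coincide. Given the modified thresholds, the indicators are independent with means $\ell_i(t)/\tilde w_i$. The conditional mean of the product is therefore $\prod_{i\in I}w_i(t)$, as claimed.

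It follows that $\langle w_i\rangle=\langle w_iw_j\rangle=1$. Since $w_i$ is zero or lies in $[1,\Lambda]$,
\[
\sum_i\langle(w_i-1)_+\rangle=\sum_i\Prob(w_i=0)\le t.
\]
Hence $\langle M_t^2\rangle=\sum_i\langle w_i(w_i-1)\rangle\le\Lambda t$. The inequalities of Markov and Kolmogorov give
\begin{align}
\Prob[w_i(t)=\Lambda\text{ for some }i]&\le t/(\Lambda-1),\label{markov}\\
\Prob\Big[\max_{k\le t}|M_k|\ge y\Big]&\le\Lambda t/y^2.\label{kolm}
\end{align}

Suppose that step $t+1$ nucleates a crack at $v$, so that $K_v=1$ and $\sigma=x_v\ge1$. Every other intact fiber survives the force $\sigma K_i$. This yields the {\it sum rule}
\begin{equation}
\sum_{i\ {\rm intact},\ i\ne v}\min\{\Lambda,(\sigma K_i)^a\}\le N+M_{t+1}.
\label{sumrule}
\end{equation}

\subsection{Nucleation stops when $-1<D<0$}

Now let $a>1$. Suppose that step $t+1$ is a nucleation with $n\le t<2n$, and set $Y=n^{2/(a+1)}$.

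If some $K_i$ exceeds $Y$ at that step, then $w_i$ has reached the cutoff $\Lambda=Y^a$. By Eq.~(\ref{markov}) this has probability at most $2n/(Y^a-1)$.

Otherwise we use the cutoff $\Lambda=aY$. By convexity, each term in Eq.~(\ref{sumrule}) is at least $1+a(K_i-1)$. Equation~(\ref{cons}) then gives
\[
M_{t+1}\ge(a-1)t-1.
\]
By Eq.~(\ref{kolm}) this has probability at most $C_DY/n$ for large $n$.

Both probabilities are bounded by $C_Dn^{-(a-1)/(a+1)}$. Summing over $n,2n,4n,\dots$ proves Eq.~(\ref{R1}). Since $N_c$ increases only at nucleations, $N\tau_{\rm m}$ is at most the time of the last one. This establishes (I). The argument used only $K_i\ge1$ and Eq.~(\ref{cons}), so it holds on any lattice.

\section{Non-localized Phase}
\label{nonloc}

Let $T_\eps$ be the number of steps completed before the load first exceeds $X(\eps)$, with $T_\eps=N$ if it never does. Up to $T_\eps$ only seeds nucleate. If $T_\eps<N$, every fiber intact at that time has $x_i/K_i>X(\eps)$, so all seeds are broken. We show that $T_\eps/N$ is small for suitable $\eps$, and then count the cracks at that time.

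\subsection{Crack arrest}

Fix $q>p_c$ and $\eps<q$. We call a step a {\it breakthrough\/} if it is a growth step in which a crack that meets $G=G(q)$ breaks a closed fiber. Just before such a step the whole perimeter of the crack is closed. The crack then contains all of $G$.

Consider a time $t\le T_\eps$ by which no breakthrough has occurred. The first failure in any pocket was a nucleation or a merger, because growth into a pocket from $G$ is a breakthrough. So at most $2\eps N+o(N)$ pockets are damaged. The squared sizes of all pockets add up to $\sum_vh_v=HN+o(N)$. The Cauchy--Schwarz inequality gives
\begin{equation}
t/N\le\theta+\sqrt{2\eps H}+o(1).
\label{damage}
\end{equation}

We claim that no breakthrough occurs up to $T_\eps$ if
\begin{equation}
X(\eps)<X(q)(1-q-\gamma\eps),\qquad\gamma=\frac{2(1+H)}{\theta}.
\label{arrest}
\end{equation}
Suppose that the first one is made by a crack $J$ at step $t+1\le T_\eps$. Let $E$ consist of the broken fibers and their neighbors at time $t$.

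We reveal thresholds as they are needed, as was done for invasion percolation in Ref.~\cite{ccn85}. First reveal the seeds and their thresholds. Reveal any other threshold when the fiber first borders a crack. This information determines the process up to $T_\eps$. The successively revealed non-seeds are independent, and each is closed with probability $(1-q)/(1-\eps)\ge1-q$. By the law of large numbers, uniformly in time, $E$ contains at least
\[
(1-q)|E|-\eps N-o(N)
\]
closed fibers.

A closed fiber of $E$ outside $\partial J$ is of one of three kinds. It broke in a merger, or it broke by growth of a crack disjoint from $G$, or it is intact and borders a crack other than $J$. At most $\eps N+o(N)$ are of the first kind. In the other two cases the crack concerned lies in a pocket containing a seed, and the closed fiber lies in the same pocket. Equation~(\ref{seeded}) therefore gives
\[
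p_J\ge(1-q)|E|-2(1+H)\eps N-o(N).
\]
Since $|E|\ge s_J+p_J\ge|G|=\theta N+o(N)$, we find
\[
\frac{p_J}{s_J+p_J}\ge1-q-\gamma\eps-o(1).
\]
By Eqs.~(\ref{growth}) and (\ref{arrest}) the load at step $t+1$ exceeds $X(\eps)$, a contradiction. Thus Eq.~(\ref{arrest}) implies that Eq.~(\ref{damage}) holds at $t=T_\eps$.

\subsection{Counting isolated cracks}

Let $\mathcal E_v$ be the event that the four neighbors of $v$ have thresholds above $5X(\eps)/4$, and that the twelve fibers at lattice distance one or two from $v$ are intact at time $T_\eps$. If $\mathcal E_v$ occurs and $v$ is a seed, then $\{v\}$ is a crack at that time.

On $\mathcal E_v$, changing $u_v$ does not change which other fibers break up to $T_\eps$. To see this, follow those failures in order. While the twelve fibers are intact, the neighbors of $v$ have $K_i\le5/4$ and cannot break at loads up to $X(\eps)$. No other $K_i$ depends on the state of $v$. The next failure away from $v$ is therefore the same for all $u_v$.

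So $\mathcal E_v$ is independent of $u_v$, and
\[
\xi_v=\one\{\mathcal E_v\}\,(\one\{u_v\le\eps\}-\eps)
\]
has mean zero. If $v'$ is at distance at least three from $v$, then on $\mathcal E_v$ the variable $\xi_{v'}$ does not depend on $u_v$. Hence $\langle\xi_v\xi_{v'}\rangle=0$, and $\sum_v\xi_v$ has variance at most $13N$. Each broken fiber spoils at most twelve of the events $\mathcal E_v$, so
\begin{equation}
n_c^{\max}\ge\eps\left\{\left[1-P\!\left(\tfrac54X(\eps)\right)\right]^4-\frac{12T_\eps}{N}\right\}-o(1).
\label{count}
\end{equation}

By Eq.~(\ref{theta}) we may fix $q>p_c$, independently of $D$, with $\theta\le1/100$. We take $\eps\le1/16$ so small that $\sqrt{2\eps H}\le1/100$.

For $D<-1$, raising Eq.~(\ref{arrest}) to the power $a=1-\eta$ turns it into
\[
(1-q)^\eta<(1-\eps)\left(1-\frac{\gamma\eps}{1-q}\right)^a.
\]
The left side is at most $1-q\eta$. The right side is at least $1-\eps-\gamma\eps/(1-q)$. The condition therefore holds for $\eps=c\eta$ with $c$ small. The square bracket in Eq.~(\ref{count}) equals $(4/5)^a(1-\eps)\ge3/4$. Since $(3/4)^4-0.24>1/15$, we get $n_c^{\max}\ge\eps/15$, that is,
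\begin{equation}
n_c^{\max}\ge c\eta\qquad(D<-1).
\label{lowerbound}
\end{equation}

For $D>0$ we have $X(\eps)\to0$ as $\eps\to0$. For small $\eps$, depending on $D$, Eq.~(\ref{arrest}) holds and the square bracket is again at least $3/4$. This proves the first statement of (III). It also shows that the strength $\max_t\sigma(t)$ stays bounded away from zero for every $D>0$, as was seen numerically for $D=1$ \cite{kbph19}.

\section{Lower Localization Transition}
\label{lower}

We now prove that for $D\le-1$, uniformly in $t$,
\begin{equation}
n_c\le C\eta\,\tau+o(1).
\label{slope}
\end{equation}
Together with Eq.~(\ref{lowerbound}) this gives all of (II). In particular, at the peak we obtain $c\eta\le C\eta\tau_{\rm m}+o(1)$. The factor $\eta$ cancels, which is why the order parameter jumps.

For $\eta>1/2$, Eq.~(\ref{slope}) follows from $N_c\le t$. We therefore assume $1/2\le a\le1$. It suffices to consider the state just before a nucleation. Let that nucleation occur at $v$ and put $\eps=u_v$, so that $\sigma^a=1/(1-\eps)$. Earlier nucleations occurred at weaker fibers, so every crack contains a seed.

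We first control cracks with a large ratio $k_J=1+s_J/p_J$. Set $q_m=1-2^{-m}$ and fix $m_0$ with $q_{m_0}>p_c$ and $H(q_{m_0})\le1/4$. All fibers of $\partial J$ survive the nucleation, so they have $x_i>k_J$ and $1-u_i<k_J^{-1/2}$. If $k_J\ge4^m$, the perimeter is thus closed at level $q_m$. For $m\ge m_0$, such a crack either contains $G(q_m)$ or lies in a pocket at that level.

Discard the cracks with $k_J\ge4^{m_0}$ that lie in pockets at level $q_{m_0}$. By Eq.~(\ref{seeded}) their total size is
\begin{equation}
V\le\eps N/2+o(N).
\label{V}
\end{equation}
Define $K_i'\le K_i$ by Eq.~(\ref{K}) using only the retained cracks. Summing over intact fibers, $\sum_iK_i'=N-V$ and $\sum_i(K'_i-1)\le t$. Let the largest retained $k_J$ lie in $[4^m,4^{m+1})$, with $m=0$ if none is retained. Then $K_i'\le k:=4^{m+2}$. For the moment assume $m\le m_1$, where $m_1\ge m_0$ is fixed.

Take $\Lambda=N^{1/2}$, so that $\max_t|M_t|=o(N)$ by Eq.~(\ref{kolm}). Each term of Eq.~(\ref{sumrule}) is at least $(K_i')^a\min(\Lambda/k,\sigma^a)$. Hence
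\[
\sum_i(K_i')^a\le(1-\eps)N+o(N).
\]
For $1\le K\le k$ we have
\[
K-K^a\le\eta K\ln K\le\eta(1+\ln k)(K-1),
\]
and so
\[
\sum_i(K_i')^a\ge N-V-\eta(1+\ln k)\,t.
\]
Combining the two bounds with Eq.~(\ref{V}) gives
\begin{equation}
\eps\le C(m+1)\eta\tau+o(1).
\label{epsbound}
\end{equation}

If $m<m_0$, we use $n_c\le\eps+o(1)$. If $m\ge m_0$, the retained crack with the largest ratio contains $G(q_{m_0})$. That cluster has density at least $1-H\ge3/4$, so it is part of $G(q_m)$. The crack therefore contains $G(q_m)$. Each other crack has a seed outside $G(q_m)$, and Eq.~(\ref{seeded}) gives $n_c\le2\eps H(q_m)+o(1)$. By Eq.~(\ref{H}), in both cases
\begin{equation}
n_c\le C2^{-m}\eps+o(1).
\label{ncbound}
\end{equation}

Since $(m+1)2^{-m}$ is bounded, Eqs.~(\ref{epsbound}) and (\ref{ncbound}) give Eq.~(\ref{slope}) for $m\le m_1$, with $C$ independent of $m_1$. For $m>m_1$, the preceding paragraph applied at level $q_{m_1}$ gives $n_c\le C2^{-m_1}+o(1)$. As $m_1$ is arbitrary, Eq.~(\ref{slope}) follows.

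\section{Upper Localization Transition}
\label{upper}

Throughout this section $D>0$ is sufficiently small. Note that $X(\eps_c)=\sigma_c=p_c^D(1-p_c)$. Define
\begin{equation}
\delta=\eps_c^{\,b/20},\qquad\eps_\pm=\eps_c(1\pm\delta^{1/2}).
\end{equation}
Since $\delta$ is exponentially small in $1/D$, we have $D\delta^{1/2}\gg\delta$. Consequently
\begin{equation}
X(\eps_-)<\sigma_c-2\delta,\qquad X(\eps_+)>\sigma_c+3\delta.
\label{window}
\end{equation}

Take $q=p_c+\delta$ and $\eps=\eps_-$ in Sec.~\ref{nonloc}. Equations~(\ref{theta}) and (\ref{H}) give $\gamma\eps\le\delta$ and $\sqrt{2\eps H}\le\delta$, so Eq.~(\ref{arrest}) holds. Moreover $(5/4)^{1/D}\le\eps_c^{-1/2}$, so $P(5X(\eps)/4)\le\delta$. Equations~(\ref{damage}) and (\ref{count}) yield $T_{\eps_-}<N$ and
\begin{equation}
n_c^{\max}\ge\eps_+(1-C\delta^b).
\label{sharplower}
\end{equation}
For the matching upper bound we show that the bundle cannot sustain the load $X(\eps_+)$. From now on $\eps=\eps_+$ and $q=p_c-\delta$.

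\subsection{A large crack cannot stop}

A {\it nucleus\/} is an $R\times R$ square $Q$, with $R$ odd, whose center $v$ is a seed and whose other thresholds lie between $X(\eps)$ and $5X(\eps)/4$. All its fibers are open at level $q$. Condition on a nucleus at a given position. The thresholds remain independent.

Suppose $T_\eps<N$. Every perimeter fiber has $K_i\ge5/4$, because $p_J\le4s_J$. Hence all of $Q$ is broken at time $T_\eps$. Let $J$ be the crack containing it, and $n=s_J+p_J\ge R^2$. Consider two properties.

(a) For each level $r=q,q+\delta,q+2\delta,\dots$ below one, at most $(1-r+\delta)n$ fibers of $J\cup\partial J$ are closed at level $r$.

(b) At most $\delta n$ fibers of $\partial J$ are open at level $q$.

They cannot both hold. Let $u_*$ be the smallest $u_i$ on $\partial J$, and $\bar u=\max(u_*,q)$. If $u_*\le q$, use (b) and (a) at level $q$. Otherwise use (a) at the last level below $u_*$. In both cases $p_J/n\le1-\bar u+2\delta$. The function $u^D(1-u)$ decreases on $[q,1]$, so
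\begin{align*}
\sigma(T_\eps+1)&\le X(\bar u)(1-\bar u+2\delta)\\
&\le X(q)(1-q)+2\delta\le\sigma_c+3\delta.
\end{align*}
By Eq.~(\ref{window}), this contradicts the definition of $T_\eps$.

We show below that the conditional probability that $T_\eps<N$ and (a) or (b) fails is at most $\rho(R)$, where $\rho$ is independent of $L$ and tends to zero as $R\to\infty$. By the preceding paragraph, $\rho(R)$ then bounds the conditional probability of $T_\eps<N$.

Let $\mathcal N$ be the number of nuclei in the unconditioned bundle. For fixed $R$, its mean is proportional to $N$ and its variance is $O(N)$. Therefore
\begin{align*}
\Prob(T_\eps<N)&\le\frac{2\langle\mathcal N\,\one\{T_\eps<N\}\rangle}{\langle\mathcal N\rangle}+o(1)\\
&\le2\rho(R)+o(1).
\end{align*}
Letting $L\to\infty$ and then $R\to\infty$ gives
\begin{equation}
T_{\eps_+}=N.
\label{fail}
\end{equation}

\subsection{Perimeter of a crack with many seeds}

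To construct $\rho(R)$ we need a counting estimate of the kind used for greedy lattice animals \cite{cggk93}. Let $\mathcal A_n$ be the family of sets $A$ of fibers other than $v$ such that $A\cup\{v\}$ lies in a connected set of $n$ fibers. Walking around a spanning tree orders $A$ into a tour from $v$ of length at most $2n$. For $0<y\le1/36$ and $\lambda=6\sqrt y$, the sum over lattice displacements $d$ obeys $\sum_de^{-\lambda|d|_1}\le9/\lambda^2$. Thus
\begin{equation}
\sum_{A\in\mathcal A_n}y^{|A|}\le e^{2\lambda n}\sum_{j\ge0}\left(\frac{9y}{\lambda^2}\right)^j\le2e^{12n\sqrt y}.
\label{tour}
\end{equation}

{\it Property (a).} For a fixed $A$, define a restricted process in which only the fibers of $A\cup\{v\}$ may nucleate. Stop it when its next load would exceed $X(\eps)$.

If $A\cup\{v\}$ is the set of seeds in $J$, this process breaks exactly $J$, in the true order. To check this inductively, compare the two processes just before the next true failure in $J$. All broken neighbors of the failing fiber belong to $J$, so its factor $K_i$ is the same in both. Its competitors in the restricted process are intact in the true one, where their factors are at least as large. So it is chosen in both. Once $J$ is complete, the same comparison at time $T_\eps$ shows that the restricted process stops.

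A fixed $A$ consists of seeds with probability at most $\eps^{|A|}$. Given this, reveal the other thresholds as the restricted process meets them. Each is closed at level $r\ge q$ with conditional probability at most $1-r$. By Hoeffding's inequality, more than $(1-r+\delta)n$ of the first $n$ are closed with probability at most $e^{-2\delta^2n}$. We sum over $A$ and $r$ using Eq.~(\ref{tour}). The probability that (a) fails with a given value of $n$ is at most
\begin{equation}
2\delta^{-1}\exp[(12\sqrt\eps-2\delta^2)n].
\label{e1}
\end{equation}

{\it Property (b).} Put $\mu=\eps^{1/3}$. By Eq.~(\ref{tour}) with $y=2\eps$, the probability that some $A\in\mathcal A_n$ consists of at least $\mu n$ seeds is at most
\begin{equation}
2\exp[(12\sqrt{2\eps}-\mu\ln2)n].
\label{e2}
\end{equation}
Outside this event, $J$ was formed with at most $\mu n+1$ nucleations, and fewer mergers.

If a crack was formed with $j$ nucleations and mergers in total, its open perimeter fibers lie in at most $4j$ open clusters at level $q$. This follows by induction. A nucleation or merger adds at most four clusters to those of the cracks involved. Growth into an open fiber adds none. Growth into a closed fiber occurs only when no perimeter fiber is open, and leaves at most four.

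Deleting $Q$ splits the open cluster containing it into at most $4R$ pieces. The open fibers of $\partial J$ thus lie in at most $8(\mu n+1)+4R$ open clusters of the lattice without $Q$. For large $R$ this number is at most $9\mu n$, since $n\ge R^2$. Choosing one perimeter fiber from each cluster gives a set $A\in\mathcal A_n$ with $|A|\le9\mu n$.

For a fixed $A$, explore the clusters of its fibers one after another. Their total size is stochastically bounded by a sum of $|A|$ independent copies of $Z$. By Eq.~(\ref{Z}), it exceeds $\delta n$ with probability at most $2^{|A|}\exp(-\delta^{1+1/b}n)$. Equation~(\ref{tour}) with $y=\mu^2$ gives
\[
\sum_{A\in\mathcal A_n,\ |A|\le9\mu n}2^{|A|}\le2\left(\frac2{\mu^2}\right)^{9\mu n}e^{12\mu n}\le2e^{n\sqrt\mu}.
\]
The remaining probability that (b) fails with a given $n$ is therefore at most
\begin{equation}
2\exp[(\eps^{1/6}-\delta^{1+1/b})n].
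\label{e3}
\end{equation}

Since $\eps\le2\delta^{20/b}$, the exponents in Eqs.~(\ref{e1})--(\ref{e3}) are all negative for small $D$. Summing these three bounds over $n\ge R^2$ gives the required $\rho(R)$, and proves Eq.~(\ref{fail}).

\subsection{The essential singularity}

By Eq.~(\ref{fail}), all nucleations in the entire process occur at seeds. Hence $n_c^{\max}\le\eps_+ +o(1)$. With Eq.~(\ref{sharplower}), this proves the first estimate in Eq.~(\ref{R3}) and the lower bound on $\tau_{\rm m}$.

For the upper bound, take $q'=p_c+\delta^{b^2/2}$. Equation~(\ref{theta}) gives $\delta^{b/2}\le\theta(q')\le\delta^{b^3/2}$. A fraction $\theta(q')/q'+o(1)$ of the seeds lies in $G(q')$. Whenever $G(q')$ is completely broken, these seeds belong to one crack, and
\[
n_c\le\eps_+(1-\delta^{b/2})+o(1).
\]
This is less than the bound in Eq.~(\ref{sharplower}). The peak therefore occurs before $G(q')$ is completely broken, and so before any breakthrough at level $q'$. Equation~(\ref{damage}) applies and gives
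\[
\tau_{\rm m}\le\theta(q')+\sqrt{2\eps_+H(q')}+o(1)\le e^{-c/D}.
\]
This completes the proof of (III).

We have also bracketed the strength between $X(\eps_-)$ and $X(\eps_+)$. For small $D>0$ it therefore satisfies
\begin{equation}
\left|\max_t\sigma(t)-p_c^D(1-p_c)\right|\le e^{-c/D}.
\end{equation}

\section{Conclusion}
\label{conc}

We have shown that the localized phase of the two-dimensional LLS model is bounded by $D_c^-=-1$ and $D_c^+=0$. At the lower boundary we confirm the first order transition of Sinha, Roy and Hansen \cite{srh20} and obtain its exact position. The discontinuity concerns the location of the peak in the crack density. The height of the peak vanishes linearly in $|D|-1$.

At the upper boundary our conclusion differs from theirs. In an infinite bundle the order parameter is positive for every $D>0$, and it vanishes faster than any power as $D\to0^+$. There is thus no finite exponent $\beta$. Percolation enters instead through the law $n_c^{\max}\simeq p_c(1-p_c)^{1/D}$. This is compatible with the single cracks seen in simulations at weak disorder, since $N\eps_c\approx6\times10^{-4}$ for $D=0.05$ and $L=256$.

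We have not determined the size of the jump at $D=-1$, nor the finite-size behavior that produced the estimate $0.47$. Our proofs for $D>0$ and $D<-1$ use the fact that a crack shares its load over its whole perimeter. The sum rule requires no such assumption, and may be useful for models with elastic load transfer.

\end{document}
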